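\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\udot}{{}^{\textstyle .}}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Simple subgroups of ${}^2E_6(2)$ and their normalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the conjugacy classes of proper non-abelian simple subgroups of
${}^2E_6(2)$, and their normalizers in the automorphism group. There are $205$
classes, which the outer automorphisms fuse into $94$. This strengthens the
non-local part of the classification of the maximal subgroups. It settles the six
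isomorphism types left open by Wilson, and supplies four classes missing from his
lists for the other types. The proof combines a study of four-groups in the Monster
with structure constants and cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $G={}^2E_6(2)$ and $\Gamma=\Aut G=G.S_3$. The maximal subgroups of the groups
between $G$ and $\Gamma$ appear in the Atlas \cite{Atlas}. Wilson \cite{W} proved
that the list is complete, and Craven \cite{Craven} has since treated ${}^2E_6(q)$
for every $q$.

The non-local maximal subgroups are normalizers of simple subgroups, and behind
Wilson's proof lies the stronger problem of finding all such normalizers, whether
maximal or not. He finds $39$ isomorphism types of simple subgroup, and lists the
conjugacy classes for $33$ of them. For
$$A_6,\quad L_2(7),\quad L_3(4),\quad U_3(3),\quad U_4(2),\quad U_4(3)$$
he shows that no new maximal subgroup arises, but leaves the classification open
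\cite[\S21.5]{W}. Craven's work does not decide it either, since there a subgroup is
set aside once it lies in a suitable subgroup of positive dimension. We solve the
problem for all $39$ types.

\begin{theorem}\label{main}
The group $G$ has exactly $205$ conjugacy classes of proper non-abelian simple
subgroups. Under $G.2$, $G.3$ and $G.S_3$ they form $147$, $99$ and $94$ classes
respectively. The classes and their normalizers are given in Tables~\ref{small}
and~\ref{large}. In particular, the six groups displayed above give $7$, $8$, $2$,
$3$, $5$ and $1$ classes in $G.S_3$.
\end{theorem}

Thirteen of these last $26$ classes appear in \cite{W}. Some of the lists stated
there to be complete also need amending. In $\Gamma$ there are four classes of $A_8$
rather than two, four of $S_6(2)$ rather than three, two of $U_5(2)$ rather than one,
and one of $M_{11}$ rather than two. There are three classes of $A_7$, as in
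\cite[Table 2]{W} but contrary to \cite[\S20.4]{W}. Several normalizers change as
well.

The tables are in Section~\ref{list}, and the results we assume are in
Section~\ref{known}. These include Wilson's largely computational classification
for $22$ of the types, and Norton's table of simple subgroups of the Monster
\cite{Norton}, which was published without detailed proofs. No new computer
calculation is needed. Section~\ref{monster} describes Wilson's method of passing
from the Monster to $G$, and Sections~\ref{alt} and~\ref{more} apply it to twelve
groups in Norton's table. Section~\ref{hurwitz} deals with $L_2(7)$ and $L_2(8)$,
and Section~\ref{last} with $U_3(3)$, $L_3(4)$ and $U_4(3)$. In
Section~\ref{further} we extend the classification to direct products of simple
groups. Notation is that of the Atlas.

\section{List of conjugacy classes of simple subgroups}\label{list}

For each $\Gamma$-class of simple subgroups $H$ the tables give $C_G(H)$, together
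with
$$c=|C_\Gamma(H):C_G(H)|,\qquad O=N_\Gamma(H)/HC_\Gamma(H),\qquad
n=|\Gamma:GN_\Gamma(H)|.$$
Thus $N_\Gamma(H)$ has shape $(H\times C_G(H).[c]).O$, and the class splits into $n$
classes in $G$. The labels in Table~\ref{small} refer to the cases in the proof.

\begin{table}
\caption{\label{small}Simple subgroups of order prime to $11\cdot13\cdot17\cdot19$}
\footnotesize\setlength{\arraycolsep}{3pt}
$$\begin{array}[t]{lllccc}
H&&C_G(H)&c&O&n\\\hline
A_5&\I&A_8&6&2&1\\
&\II&S_6&6&2&1\\
&\III&[192]&2&2&3\\
&\IV&[96]&3&2&1\\
&b&2^3{:}L_3(2)&1&2&3\\
&b&[48]&6&2&1\\
&b&[16]&6&2&1\\
&b&[192]&2&1&3\\
&b&[32]&1&2&3\\
&c&1&6&2&1\\\hline
A_6&\I&S_6&6&2&1\\
&\II&2\times S_4&2&2&3\\
&\III&S_4&1&2&3\\
&b&L_3(2)&1&2^2&3\\
&b&2^3&6&2&1\\
&b&D_8&1&2^2&3\\
&c&1&6&2^2&1\\\hline
A_7&\I&A_5&6&2&1\\
&\II&S_3&2&2&3\\
&\III&S_3&1&2&3\\\hline
A_8&\I&A_5&6&2&1\\
&\I&A_4&6&2&1\\
&\II&S_3&2&2&3\\
&\II&2&2&2&3\\\hline
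A_9&\I&3&6&2&1\\
&\II&1&2&2&3\\\hline
A_{10}&\I&1&6&2&1\\
&\II&1&2&2&3\\\hline
O_8^+(2)&\I&3&6&S_3&1\\
&\II&1&2&S_3&3\\\hline
\end{array}\quad
\begin{array}[t]{lllccc}
H&&C_G(H)&c&O&n\\\hline
S_6(2)&\I&S_3&6&1&1\\
&\II&S_3&2&1&3\\
&\II&2&2&1&3\\
&\II&2&1&1&6\\\hline
U_4(2)&\I&S_3\times S_3&6&2&1\\
&\II&S_3&2&2&3\\
&\II&2&2&2&3\\
&\III&2\times S_3&1&2&3\\
&\III&2^2&2&2&3\\\hline
L_2(7)&2A,3A,7A&L_3(4)&6&2&1\\
&2B,3A,7A&2^4{:}A_5&6&1&1\\
&2C,3A,7A&[192]&6&2&1\\
&2B,3B,7B&L_3(2)&2&2&3\\
&2B,3B,7B&S_4&2&1&3\\
&2C,3B,7B&D_8&2&2&3\\
&2C,3C,7A&1&6&2&1\\
&2C,3C,7B&1&2&2&3\\\hline
L_2(8)&7A&S_3&6&3&1\\
&7A&2&6&1&1\\
&7B&S_3&6&3&1\\
&7B&2&2&3&3\\
&7B&2&1&3&2\\
&7B&2&2&1&3\\
&7B&2&2&1&3\\
&7B&2&1&1&6\\
&7B&2&1&1&6\\\hline
U_3(3)&7A&3^2{:}Q_8&6&2&1\\
&7B&S_3&2&2&3\\
&7B&2&2&2&3\\\hline
L_3(4)&7B&L_3(2)&1&D_{12}&1\\
&7B&S_4&1&2&3\\\hline
U_4(3)&7B&S_3&1&2^2&3\\\hline
\end{array}$$
\end{table}

\begin{table}
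\caption{\label{large}The other simple subgroups (one class for each group named in a row)}
\small
$$\begin{array}{llccc}
H&C_G(H)&c&O&n\\\hline
U_3(8)&1&3&6&1\\
O_{10}^-(2),\ A_{12},\ A_{11},\ M_{12},\ L_2(11)&1&3&2&1\\
M_{11}&1&3&1&2\\
S_8(2),\ L_2(17)&1&6&1&1\\
O_8^-(2),\ S_4(4)&1&6&2&1\\
{}^3D_4(2)&1&6&3&1\\
L_2(16)\mbox{ (two classes)}&1&6&4&1\\
F_4(2),\ S_8(2),\ L_2(17)&1&2&1&3\\
O_8^-(2),\ {}^2F_4(2)',\ L_2(25),\ L_4(3),\ L_3(3)&1&2&2&3\\
{}^3D_4(2)&1&2&3&3\\
Fi_{22},\ O_7(3),\ G_2(3),\ L_2(13)&1&1&2&3\\
U_6(2)&S_3&1&S_3&1\\
U_5(2),\ L_2(11)&S_3&3&2&1\\
M_{22}&S_3&1&2&3\\
U_5(2)&2&1&2&3\\\hline
\end{array}$$
\end{table}

\section{Known results}\label{known}

\subsection{Subgroups of $G$}\label{knownG}
The following facts are in \cite{Atlas} and \cite{W}. The maximal parabolic
subgroups of $G$ are
\begin{align*}
P_1&=2^{1+20}{:}U_6(2),& P_2&=2^{2+9+18}{:}(L_3(4)\times S_3),\\
P_3&=[2^{31}]{:}(A_5\times L_3(2)),& P_4&=2^{8+16}{:}O_8^-(2).
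\end{align*}
The elements of order $7$ are in class $7B$ for $P_1,P_2$, and in $7A$ for $P_3,P_4$.
The other maximal subgroups are $N(3A)=S_3\times U_6(2)$,
$N(3B)=(3\times O_8^+(2){:}3){:}2$, the soluble group $N(3C)$, and
$$3^2{:}Q_8\times U_3(3){:}2,\quad (L_3(2)\times L_3(4)){:}2,\quad O_{10}^-(2),\quad
U_3(8){:}3,\quad F_4(2),\quad Fi_{22}.$$
We have $C_\Gamma(2A)=P_1{:}S_3$, $C_\Gamma(2B)=2^{8+16}{:}(S_6(2)\times S_3)$ and
$C_G(5A)=5\times A_8$. The outer classes $2D,2E,3D,3E,3F,3G$ have centralizers
$$F_4(2),\quad [2^{15}]{:}S_6(2),\quad O_{10}^-(2),\quad {}^3D_4(2){:}3,\quad
S_3\times U_5(2),\quad U_3(8){:}3$$
in $G$.

In $L_3(2)\times L_3(4)$ the first factor meets the classes $2A,3A,7A$, the second
meets $2B,3B,7B$, and the diagonal elements of order $3$ are in $3C$. Also
$N_G(7A)=(7{:}3\times L_3(4)){:}2$ and $N_G(7B)=(L_3(2)\times 7{:}3){:}2$. So there
are three possibilities for a Frobenius subgroup $F\cong 7{:}3$:
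\begin{itemize}
\item $F$ has type $(3A,7A)$, and $C_G(F)\cong L_3(4)$;
\item $F$ has type $(3B,7B)$, and $C_G(F)\cong L_3(2)$;
\item $F$ contains $3C$-elements, and $C_G(F)$ is a $3$-group.
\end{itemize}

We write $\g$ for the Lie algebra of type $E_6$ over $\overline{\F}_2$. It is a
self-dual $G$-module, defined over $\F_2$. Its Brauer character takes the values
$15,6,-3,3$ on $3A,3B,3C,5A$.

By \cite[\S12]{W}, every proper non-abelian simple subgroup of $G$ is isomorphic to a
group in our tables. Two groups of order dividing $|G|$ are not mentioned in that
argument, so we exclude them here. The first is $U_4(8)$, which unlike $G$ has
elements of order $65$. The second is $U_3(4)$, which would act faithfully on the
unitary $27$-dimensional $\F_4$-module for $3\udot G$. Its non-trivial composition
factors would then occur in conjugate-dual orbits of total degree $12$ or $16$. On the
two kinds of subgroup of order $5$ these orbits have character values $(-3,2)$ and
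$(6,1)$. As $G$ has only one class of elements of order $5$, the two orbits must occur
equally often, whereas $12+16>27$.

Apart from $U_5(2)$, $M_{11}$ and $M_{12}$, the entries of Table~\ref{large} are
quoted from \cite[Table 1]{W}, with the normalizer of $L_2(16)$ taken from
\cite[\S20.3]{W}.

\subsection{Subgroups of the Monster}\label{knownM}
Call the elements of class $2A$ in the Monster $\M$ \emph{Fischer involutions}, and
call an elementary abelian $2$-group \emph{pure} if all its involutions are of this
kind. There is one class of pure four-groups $V$, and
$$C_\M(V)/V\cong G,\qquad N_\M(V)/V\cong\Gamma,\qquad \Gamma/G\cong\Aut V.$$
Involutions of $G$ lift to involutions. The classes $3A,3B,3C,5A,7A,7B$ lift to the
Monster classes $3A,3A,3B,5A,7A,7A$. The number of Fischer involutions above an
involution of $\Gamma$ is given by the class fusion through the double cover of the
Baby Monster \cite{Atlas}:
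\begin{equation}\label{lifts}
\begin{array}{ccccc}2A&2B&2C&2D&2E\\\hline 3&1&0&2&0\end{array}
\end{equation}
For $2D$ the other two preimages have order $4$. It follows from \eqref{lifts} that
there is no pure $2^3$.

We use the following part of Norton's classification \cite[Tables 3 and 5]{Norton},
which is reproduced in \cite[\S\S13, 20]{W}. Among the subgroups of $\M$ which meet
$5A$ but not $3C$, those of the isomorphism types below form one conjugacy class for
each centralizer shown.
$$\begin{array}{ll|ll}
K&C_\M(K)&K&C_\M(K)\\\hline
A_5&A_{12},\ \ 2\udot M_{22}{:}2,\ \ M_{11}&U_4(2)&(A_4\times S_3\times S_3).2\\
A_6&(A_6\times A_6).2^2,\ \ 2\udot L_3(4){:}2,\ \ M_{11}&S_6(2)&S_4\times S_3\\
A_7&(A_5\times A_5).2^2&O_8^+(2)&(3\times A_4).2\\
A_8&(A_5\times A_4).2&U_5(2)&S_3\times A_4\\
A_9&(A_5\times 3).2&M_{11}&L_2(11),\ \ S_6.2\\
A_{10}&S_5&M_{12}&L_2(11)
\end{array}$$
We call the three classes of $A_5$, and likewise of $A_6$, types $a$, $b$ and $c$.
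For $A_5$ they meet the Monster classes $(2A,3A)$, $(2B,3A)$ and $(2B,3B)$
respectively, and in each case the normalizer induces $S_5$. We also use the maximal
subgroups of $\M$ given in \cite{Atlas}; see also \cite[Table 1]{DLP}.

\section{Using the Monster}\label{monster}

For a simple subgroup $H$ of $G$, let $H^*$ be the derived group of its preimage in
$C_\M(V)$. Then $H^*$ is quasisimple, with centre in $V$. Moreover $H^*\cong H$ if $H$
is $L_2(7)$, $U_3(3)$ or one of the twelve groups just listed, since in any proper
double cover of these groups some involution lifts to an element of order $4$. The
next lemma is the principle used in \cite[\S20]{W}.

\begin{lemma}\label{corr}
Let $K$ be a quasisimple subgroup of $\M$, and put $C=C_\M(K)$ and $N=N_\M(K)$. The
$\Gamma$-classes of simple subgroups $H$ with $H^*$ conjugate to $K$ correspond
bijectively to the $N$-orbits of pure four-groups $V$ with $Z(K)\le V\le C$. Here
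$$C_G(H)=C_C(V)/V,\qquad C_\Gamma(H)=N_C(V)/V,\qquad N_\Gamma(H)=N_N(V)/V,$$
and $n$ is the index in $\Aut V$ of the image of $N_N(V)$.
\end{lemma}
\begin{proof}
Both sets count the $\M$-orbits of commuting pairs $(V,K')$ with $K'$ conjugate to
$K$ and $Z(K')\le V$. The formulae follow because an automorphism of $K$ which is
trivial on $K/Z(K)$ is trivial.
\end{proof}

We keep the notation $K$, $C$, $N$. The index of $O$ in $N/KC$ is the number of
$C$-orbits in the $N$-orbit of $V$. Note also that $c=6$ implies $n=1$, and $c=2$
implies $n=3$.

\section{Alternating groups}\label{alt}

\subsection{Type $a$}\label{typea}
If $B$ is an $A_5$ of type $a$, then $N_\M(B)/B=\Sym(\Omega)$ and
$C_\M(B)=\Alt(\Omega)$ for a set $\Omega$ of size $12$. The Fischer involutions in
$\Alt(\Omega)$ have cycle types $2^2$ and $2^6$. So the pure four-groups have four
shapes \cite[\S13]{W}:
\begin{itemize}
\item[I.] a regular four-group on four points;
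\item[II.] the even part of a group generated by three disjoint transpositions;
\item[III.] a group whose involutions have cycle types $2^2,2^6,2^6$;
\item[IV.] a semiregular four-group.
\end{itemize}
To apply Lemma~\ref{corr} we need Norton's centralizers as permutation groups on
$\Omega$. Write $X^+$ for the even part of a permutation group $X$.

\begin{lemma}\label{stab}
Let $K\cong A_m$, with $6\le m\le10$, be as in Norton's table, and of type $a$ if
$m=6$. Then we may take $B\le K$ and $C=X^+$, where $X$ is the stabilizer in
$\Sym(\Omega)$ of the bisection $\{1,\dots,6\mid 7,\dots,12\}$ and of the pairs
$\{i-1,i\}$ for $7\le i\le m$. The odd elements of $X$ lift to elements of $N$ which
act on $K$ as odd permutations.
\end{lemma}
\begin{proof}
Let $B_0$ be another $A_5$ of type $a$, with centralizer $\Alt\{p_1,\dots,p_{12}\}$.
Take $T<B<K$ to be the alternating groups on the first $4$, $5$ and $m$ of the $p_i$.
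The four-group $O_2(T)$ is pure, and $T$ maps onto an outer subgroup of order $3$ in
the corresponding copy of $\Gamma$. This subgroup centralizes $A_{12}$, so has type
$3D$. Hence $N_\M(T)/T\cong O_{10}^-(2){:}2$.

This orthogonal group contains $(N_\M(T)\cap N_\M(B))/T=\Sym(\Omega)$. Its natural
module therefore consists of the even subsets of $\Omega$ modulo complementation. The
non-singular vectors are the pairs and the bisections, and the transvections in the
pairs are the transpositions.

Put $t_i=(p_1p_2)(p_{i-1}p_i)$ for $6\le i\le12$. The image of $t_7$ is an odd
involution in $\Sym(\Omega)$ which centralizes $B_0\times\Alt\{p_8,\dots,p_{12}\}$, so
is a transposition. The $t_i$ are conjugate in $N_\M(T)$, so they map to transvections
in distinct vectors $v_i$, of which only consecutive ones are non-orthogonal. Now $t_i$
normalizes $B$ just when $i\ge7$. Thus $v_6$ is a bisection, the other $v_i$ are
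pairs, and we can label $\Omega$ as in the statement.

Finally, $K$ is generated by $B$ and the groups $T\langle t_i\rangle\cong S_4$ for
$i\le m$. An element of $N_\M(T)\cap N_\M(B)$ which fixes $v_6,\dots,v_m$ normalizes
all these groups, so acts on $K$ as a permutation of $p_1,\dots,p_4$. This permutation
has the same parity as its image in $X$, and is trivial if the element centralizes
$B$. Conversely, $C$ fixes $v_6,\dots,v_m$.
\end{proof}

The orbits of $X$ on pure four-groups are now found by inspection. We display $C_X(V)$
for each orbit, including the case $m=5$.
$$\begin{array}{rl|llll}
m&X&\I&\II&\III&\IV\\\hline
5&S_{12}&V\times S_8&2^3\times S_6&V\times2\wr S_4&2^2\wr S_3\\
6&S_6\wr2&V\times2\times S_6&2^4\times S_4&V\times S_4\\
7&S_5\wr2&V\times S_5&2^3\times S_3&V\times S_3\\
8&S_5\times S_4&V\times S_5,\ V\times S_4&2^3\times S_3,\ 2^4\\
9&S_5\times S_3&V\times S_3&2^3\\
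10&S_5\times S_2&V\times2&2^3
\end{array}$$
For $m\ge6$, the groups of shape II here use two transpositions from one half of the
bisection and one from the other. Those of shape III are $\langle s,(g,g)\rangle$,
where $s$ interchanges the halves and $g$ is a transposition.

For $m=6$ there are three further $X$-orbits, namely shape II inside one half, shape
III fixing both halves, and shape IV. We show that $N$ fuses them to the three
displayed. From the maximal subgroup $(A_6\times A_6\times A_6).(2\times S_4)$ of $\M$
we see that $N$ induces all of $\Aut A_6$, so $X$ has index $2$ in $N/K$. The two
factors of $A_6\times A_6\le C$ are of type $a$, and Lemma~\ref{stab} applied to one
of them gives $C_\M(A_6\times A_6)=K$. So $N/K$ is the normalizer of $S_6\wr2$ in
$\Aut(A_6)\wr2$. It therefore contains an element acting as an outer automorphism on
both copies of $S_6$, and this effects the fusion.

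The group $N_X(V)$ induces $S_3$ on $V$ for shapes I and IV, and for shape II with
$m=5$. In the other displayed cases it induces a group of order $2$. The group
$C_X(V)$ contains odd permutations, except for shape IV and for shape III with
$m=6,7$. In these exceptional cases the odd elements of $N_X(V)$ are those which
induce an involution on $V$. Lemma~\ref{corr} now gives the rows of
Table~\ref{small} for alternating groups with labels I--IV.

\subsection{Type $b$}\label{typeb}
Let $B$ be an $A_5$ of type $b$, and let $z$ be the central involution of
$C_\M(B)=2\udot M_{22}{:}2$. We recall from \cite[\S13]{W} that the Fischer
involutions in this group are $z$, one lift $t$ of each involution of $M_{22}$, and
both lifts $f$ and $zf$ of each outer involution of class $2B$. The elements $f$ and
$zf$ lie in different classes of $C_\M(B)$, and any element inducing an outer
automorphism of $B$ interchanges these classes.

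Wilson finds six orbits of $C_\M(B)$ on pure four-groups. There are $330$ groups
$\langle z,f\rangle$. There are two orbits inside $2\udot M_{22}$, of lengths $1540$
and $4620$, with $c=6$. The groups $\langle t,f\rangle$ form two orbits of length
$1155$ in which $f$ is conjugate to $tf$, and one of length $13860$ in which it is
not. The two orbits of length $1155$ are fused in $N_\M(B)$, and we obtain the five
rows for $A_5$ with label $b$.

Let $D\cong D_{10}$ be a subgroup of $B$. In $N_\M(5A)=(D_{10}\times HN)\udot2$, an
involution of $D$ has the form $dz$, where $d$ is a Fischer involution in the factor
$D_{10}$. So $C_\M(D)=C_{HN}(z)=2\udot HS{:}2$. Since $N_{S_5}(D)=\Aut D$, this
centralizer is transitive on the groups $A_5$ of type $b$ containing $D$, with
stabilizer $C_\M(B)$. These groups are therefore the $100$ vertices of the
Higman--Sims graph. (This way of studying pairs of $A_5$ subgroups is Norton's.) The
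two-point stabilizers in $HS{:}2$ are $L_3(4){:}2_2$ and $2^4{:}S_6$, which gives the
following.

\begin{lemma}\label{HS}
Let $J$ be generated by two distinct groups $A_5$ of type $b$ containing $D$. Then
$Z(C_\M(J))=\langle z\rangle$, and $J$ contains no third such group. The product of
$z$ with an involution of $D$ is a Fischer involution.
\end{lemma}

Now let $K$ be an $A_6$ of type $b$. Its subgroups $A_5$ have type $b$, by the orders
and structure of the centralizers, and the two which contain $D$ form an edge of the
graph. As $C_\M(D)$ is transitive on directed edges, $N$ induces all of $\Aut A_6$.
An element of $HS$ reversing the edge induces a duality of $L_3(4)$.

We first find the pure four-groups in $2\udot L_3(4)<C$. Call a four-group in $L_3(4)$
\emph{good} if its Fischer lifts generate a four-group. Each four-group lies in a
subgroup $E\cong2^4$, on which $C$ induces $\Sigma L_2(4)$. This group has orbits of
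lengths $5$, $10$ and $20$ on the four-groups in $E$, the first consisting of root
subgroups. Each $2^3$ in $E$ contains $1$, $2$ and $4$ members of these orbits.

If no four-group in $E$ were good, the non-Fischer lifts would form an invariant
complement to $\langle z\rangle$ in the preimage of $E$. The extension would then
split over $E{:}A_5$, which has odd index, contrary to Gasch\"utz's theorem. So let
$U$ be good, and take a $2^3$ containing it. The four Fischer lifts of the remaining
involutions lie in two cosets of the pure lift of $U$, and by \eqref{lifts} they are
distributed as $3+1$. Hence this $2^3$ contains exactly four good four-groups.

The good four-groups in $E$ therefore form the orbit of length $20$. There are two
classes of $E$, so we obtain two $C$-orbits, which the duality interchanges. Here
$C_C(V)=2^5$ and $N_C(V)=2^5.S_3$. Thus $C_G(H)=2^3$, $c=6$ and $|O|=2$.

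The other pure four-groups contain a lift $f$ of a field automorphism, and
$C_C(f)=\langle z,f\rangle\times L_3(2)$. They have the form $\langle z,f\rangle$ or
$\langle t,f\rangle$. Since there is no pure $2^3$, the involutions $t_0$ of the factor
$L_3(2)$ are not Fischer involutions, so $t=zt_0$. A root subgroup is not good, so its
Fischer lifts $x,x^f,t$ satisfy $xx^f=t_0$. Thus $f^x=t_0f$, and $tf$ is conjugate to
$zf$.

It follows that each of the two forms gives a single $C$-orbit, with $c=1$ and
$O=2^2$, and that $C_G(H)$ is $L_3(2)$ or $D_8$ respectively. As $N$ interchanges the
classes of $f$ and $zf$, we have $n=3$ in both cases.

\subsection{Type $c$}
Here $N$ is $S_5\times M_{11}$ or $A_6\udot2^2\times M_{11}$. The group $M_{11}$ has
one class of four-groups, with normalizer $S_4$, and they are pure \cite[\S13]{W}.
This gives one class each of $A_5$ and $A_6$, and completes the proof of the next
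theorem.

\begin{theorem}\label{thmalt}
For $m=5,6,7,8,9,10$ the number of classes of $A_m$ in $\Gamma$ is $10$, $7$, $3$,
$4$, $2$, $2$ respectively, and the normalizers are as in Table~\ref{small}.
\end{theorem}

\section{Six more groups from Norton's table}\label{more}

\subsection{The cases $O_8^+(2)$ and $S_6(2)$}
If $K\cong O_8^+(2)$, then $C$ has index $5$ in $C_\M(A_9)=(S_5\times S_3)^+$. So
$C=(S_4\times S_3)^+$, and there is one orbit of each of the shapes I and II. The
group $N$ induces all automorphisms of $K$, as is visible in $N_G(3B)$.

If $K\cong S_6(2)$, then $C$ has index $10$ in $C_\M(A_8)=(S_5\times S_4)^+$. The
subgroups of index $10$ are $A_4\times A_4$ and $(S_3\times S_2\times S_4)^+$, and only
the second is isomorphic to $S_4\times S_3$. It has one four-group of shape I. For
shape II the numbers of transpositions taken from the three factors can be $(0,1,2)$,
$(1,0,2)$ or $(1,1,1)$. The four orbits have lengths $1$, $3$, $9$ and $18$, with
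$c=6,2,2,1$, and $N=K\times C$.

\subsection{The case $U_4(2)$}
We first locate $C$ in $\Alt(\Omega)$. By \cite[\S9.3]{W} there is a subgroup
$H\cong U_4(2)$ with $|C_\Gamma(H)|=216$ and $|O|=2$, for which
$R=C_G(H)\cong S_3\times S_3$ is generated by $2A$-involutions. Take $K=H^*$. As
$|C|=864$, the whole of $C$ normalizes $V$.

An $A_6$ in $H$ centralizes $R$, so has label I by Theorem~\ref{thmalt}. We may
therefore take $V$ to be the regular four-group on $\{9,\dots,12\}$, and
$$C\le(S_6\times S_2\times S_4)^+\cong S_6\times S_4.$$
By \eqref{lifts}, the $2A$-involutions in $C_G(A_6)=S_6$ are those of cycle type
$2^3$. So $R$ is the subgroup of $S_3\wr2$ generated by the involutions which
interchange $\{1,2,3\}$ and $\{4,5,6\}$.

Thus $C$ has index $2$ in $S_3\wr2\times S_4$, and meets $S_3\wr2\times V$ in
$R\times V$. There are two such subgroups. If $C$ were $R\times S_4$, then
$(7\,8)(9\,10)$ would map to a $2D$-element centralizing $R\times H$. But $R\times H$
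has $3$-rank $5$, while $F_4(2)$ has $3$-rank $4$. Hence
$$C=\langle(S_3\times S_3\times S_4)^+,s\rangle,\qquad s=(1\,4)(2\,5)(3\,6)(7\,8).$$
Some outer automorphism of $K$ centralizes $A_6$. An element of $N$ inducing it
normalizes $C$, so lies in $(S_3\wr2\times S_2\times S_4)^+$. Therefore
$N=KC\langle(7\,8)(9\,10)\rangle$.

The elements of $C$ of cycle type $2^2$ lie in $S_3\times S_3\times S_4$. Those of
type $2^6$ are products of a conjugate of $s$ with an involution in
$\langle u,u'\rangle$, where $u=(9\,10)(11\,12)$ and $u'=(9\,11)(10\,12)$. So $C$ has
five orbits on pure four-groups:
$$\begin{array}{llrlc}
\mbox{shape}&V&\mbox{length}&C_C(V)/V&c\\\hline
\I&\langle u,u'\rangle&1&S_3\times S_3&6\\
\II&\langle u,(1\,2)(9\,10)\rangle&18&S_3&2\\
\II&\langle(1\,2)(4\,5),(1\,2)(9\,10)\rangle&54&2&2\\
\III&\langle u,su'\rangle&18&2\times S_3&1\\
\III&\langle(1\,2)(4\,5),su\rangle&27&2^2&2
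\end{array}$$
The element $(7\,8)(9\,10)$ normalizes each representative, so $|O|=2$ throughout. It
acts non-trivially on the fourth, so $n=3$ in that case.

\subsection{The cases $U_5(2)$, $M_{11}$ and $M_{12}$}
Let $K$ be the lift of the $U_5(2)$ in $S_3\times U_6(2)$. Then $C=S_3\times A_4$, with
$V\le A_4$, and $N$ induces $S_3$ on $V$. An involution $r$ in the factor $S_3$ maps to
class $2A$. Its three Fischer lifts are permuted by $A_4$, so they are $vr$, $v'r$ and
$v''r$, where $V=\{1,v,v',v''\}$.

Besides $V$, then, there are nine pure four-groups $\{1,v,v'r,v''r\}$. They form one
$C$-orbit, with stabilizer $2^3$. A Sylow $2$-subgroup of $N$ normalizes one of them,
and interchanges $v'r$ and $v''r$. This gives a second class of $U_5(2)$, with
$|C_G(H)|=2$, $c=1$, $|O|=2$ and $n=3$.

The centralizer $S_6.2$ of an $M_{11}$ contains no pure four-group \cite[\S20.4]{W}.
In the two remaining cases $N$ is $M_{11}\times L_2(11)$ or
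$(M_{12}\times L_2(11)){:}2$. The four-groups of $L_2(11)$ are its Sylow
$2$-subgroups. They form a single class, with normalizer $A_4$ in $L_2(11)$ and $S_4$
in $L_2(11){:}2$. So there is one class of $M_{11}$, with $n=2$, and one of $M_{12}$,
with $n=1$.

\begin{theorem}\label{thmmore}
The groups $O_8^+(2)$, $S_6(2)$, $U_4(2)$, $U_5(2)$, $M_{11}$ and $M_{12}$ give $2$,
$4$, $5$, $2$, $1$ and $1$ classes in $\Gamma$, with normalizers as in the tables.
\end{theorem}

\section{Hurwitz groups}\label{hurwitz}

For classes $X,Y,Z$ of $G$, let $\xi(X,Y,Z)$ be the number of pairs
$(x,y)\in X\times Y$ with $xy\in Z$, divided by $|G|$. The non-zero values of type
$(2,3,7)$ are as follows \cite[\S14]{W}.
$$\begin{array}{c|cccc}
&3A,7A&3B,7B&3C,7A&3C,7B\\\hline
2A&1/20160\\
2B&1/480&15/56\\
2C&3/64&43/8&11/3&329/3
\end{array}$$
Each of $L_2(7)$ and $L_2(8)$ has just one generating pair of type $(2,3,7)$ up to
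automorphisms. A $\Gamma$-class of such subgroups $H$ therefore contributes its
\emph{weight}
$$w(H)=6|\Aut H|/|N_\Gamma(H)|.$$

\subsection{Six classes of $L_2(7)$}\label{six}
First let $K_a$ be the factor $L_3(2)$ of the maximal subgroup
$(L_3(2)\times S_4(4){:}2)\udot2$ of $\M$. Its involutions centralize elements of
order $17$, so are Fischer involutions. Its centralizer $C=S_4(4){:}2$ lies in the
factor $He$ of $C_\M(7A)=7\times He$. The long and short root elements and the field
automorphisms in $C$ belong to class $2A$ of $He$ \cite{Atlas}, so they too are
Fischer involutions.

The $85$ long root subgroups of $C$ give a class with $C_G(H)=2^4{:}A_5$ and $c=6$.
The groups $\langle t,f\rangle$, where $f$ is a field automorphism and $t$ is a long
root element commuting with it, give a class with $C_G(H)=S_4$. In the second case
$c=2$, because $C$ is transitive on the pairs $(t,f)$. The elements of $N$ outside
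$K_aC$ interchange long and short root elements, so $O=1$ for both classes.

Next let $K_b$ be the lift to $C_\M(V_0)$ of the first factor of
$L_3(2)\times L_3(4)$, for a pure four-group $V_0$. Its centralizer is a proper
subgroup of $He$ containing the maximal subgroup $Y=V_0\udot L_3(4){:}S_3$, so equals
$Y$. By \eqref{lifts}, each involution of $L_3(4)$ has a unique Fischer lift $t$. A
field automorphism centralizes $7^2$, so is in $2D$ and has two Fischer lifts $f$. We
obtain four $Y$-orbits of pure four-groups.
\begin{itemize}
\item The group $V_0$, with $C_G(H)=L_3(4)$ and $c=6$.
\item The Fischer lifts of the $105$ root subgroups of $L_3(4)$, with $|C_G(H)|=192$
and $c=6$. These lifts do form four-groups: a root subgroup is centralized by a
diagonal automorphism of order $3$, which acts without fixed points on $V_0$ and fixes
the Fischer lifts.
\item The $360$ groups $\langle v,f\rangle$ with $v\in V_0$, for which
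$C_G(H)=L_3(2)$ and $c=2$.
\item The $720\cdot21/2$ groups $\langle t,f\rangle$, for which $|C_G(H)|=8$ and
$c=2$.
\end{itemize}
Each orbit is invariant under $N=(K_b\times Y).2$, so $|O|=2$. All six centralizers
have even order, so by Section~\ref{knownG} none of the six classes meets $3C$.

\subsection{The $(3A,7A)$ case}
The classes with $|C_G(H)|=20160$, $960$ and $192$ have this type, as these orders do
not divide $168$. Their weights are $1/20160$, $1/480$ and $1/192$. This leaves
$3/64-1/192=1/24$, which we show is due to groups that are not simple.

The monomial automorphisms of the octonions form a non-split extension
$J=2^3\udot L_3(2)$. It lies in the stabilizer of a subsystem $7A_1$ in
$W(E_7)'\cong S_6(2)$. It has elements of order $8$, and has $4|J|$ generating pairs of
type $(2,3,7)$ \cite[\S14.7]{W}. Place $J$ in the $S_6(2)$ with label I. This group
centralizes $S_3$, and meets $7A$ since its subgroup $A_8$ centralizes $A_5$. So a
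subgroup $F\cong7{:}3$ of $J$ has type $(3A,7A)$.

No automorphism of $J$ inverts an element of order $7$. By the Frattini argument,
$|N_G(J):J|$ is therefore the order of the normalizer $R$ of $J$ in
$C_G(F)\cong L_3(4)$. If $5$ or $7$ divided $|R|$, then $J$ would centralize an element
of order $5$ or $7$. But the centralizers of such elements have no elements of order
$8$. So $R$ is a $\{2,3\}$-subgroup of $L_3(4)$ containing $S_3$, and the maximal
subgroups of $L_3(4)$ show that $|R|\le96$. Thus $J$ contributes at least
$4/96=1/24$.

Hence there are exactly three classes of $L_2(7)$ of type $(3A,7A)$. The other three
classes in Section~\ref{six} have type $(3B,7B)$, and in particular the centralizer
of order $8$ is $D_8$.

\subsection{The $(3B,7B)$ case}\label{3B7B}
We show that there are at most three classes of this type. Let $L$ be the second
factor of $L_3(2)\times L_3(4)$, and let $K\cong L_3(2)$ be a subgroup of $L$. Let
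$H\cong L_2(7)$ have type $(3B,7B)$. We may assume that $H$ and $K$ share a subgroup
$F\cong7{:}3$. Under the product of $K$ with the long root subgroup $SL_3$ which
centralizes $L$, we have
$$\g=(\mathfrak{sl}_3,1)\oplus(1,8)\oplus(1,8)\oplus(3,3\otimes3)\oplus
(3^*,3^*\otimes3^*).$$
So $\g^F=\mathfrak{sl}_3$, and the elements of orders $3$ and $7$ in $H$ have fixed
spaces of dimensions $30$ and $12$. An involution fixes a space of dimension at least
$39$. Scott's inequality \cite{Scott} for $H=\langle x,y\rangle$ reads
$$\dim\g^x+\dim\g^y+\dim\g^{xy}\le78+2\dim\g^H,$$
and so $\g^H\ne0$.

The subspace $\g^H$ of $\mathfrak{sl}_3$ is defined over $\F_2$ and closed under
squaring. It therefore contains a non-zero $e\in\mathfrak{sl}_3(\F_2)$ which is either
semisimple or of square zero. In the second case $e$ is a root element, and $H$ lies in
a conjugate of $P_1$. In the first case the eigenvalues of $e$ are either $1,1,0$, or
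distinct and non-zero. Its connected centralizer in the algebraic group is then
$A_1A_5$ or $T_2A_2A_2$. These groups have soluble quotients in their normalizers, so
$H$ lies in a Levi subgroup $U_6(2)$ or in $L$.

An $L_2(7)$ in $U_6(2)$ has two $3$-dimensional composition factors on the natural
module. Since $U_3(2)$ is soluble, it fixes a totally isotropic $3$-space. In every
case, therefore, $H$ is conjugate into $P_2=Q{:}(L\times S_3)$. The diagonal
automorphisms fuse the three classes of $L_3(2)$ in $L$, so we may take $H$ to be a
complement to $Q$ in $QK$.

The weights on $\g$ of a maximal torus of $SL_3$ form a root system of type $G_2$. Each
short root gives an $L$-invariant subgroup $X\cong2^9$ of $G$, and $XL$ is a parabolic
subgroup of a Levi subgroup $U_6(2)$. These six groups $X$ are conjugate under
$N_G(L)$. Three of them, say $X_0,X_1,X_2$, lie in $Q$, and there is a series
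$$Z=Z(Q)\cong2^2,\qquad Q_0=Z\times X_0,\qquad Q/Q_0\cong X_1\times X_2.$$
Here $L$ centralizes $Z$, and $S_3$ permutes the three $L$-submodules of order $2^9$
in $Q/Q_0$ transitively.

As a $K$-module, $X$ is $3\otimes3$ or its dual, and is uniserial with three
composition factors of dimension $3$. The projective cover of the trivial $K$-module
has heart $3\oplus3^*$. Hence
\begin{equation}\label{H1}
|H^1(K,X)|=|\mathrm{Hom}_K(3\oplus3^*,X)|=2.
\end{equation}
So up to conjugacy in $P_2$ there are two complements modulo $Q_0$. Each lifts to at
most two classes modulo $Z$, and each of these lifts in at most one way to $QK$. Two
of the resulting four possibilities are the non-standard complements in $X_0K$ and
$X_1K$, and these are conjugate in $\Gamma$. This leaves at most three classes, as
required.

The group $K$ itself has centralizer $L_3(2)$. The non-standard complement in $XK$
centralizes $S_3$, so it is the class with centralizer $S_4$. Its involutions have
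Fischer lifts, so are in $2B$. These two classes have weights $1/56$ and $1/4$, whose
sum is exactly $\xi(2B,3B,7B)$. The class with centralizer $D_8$ therefore meets $2C$.

\subsection{Nine classes of $L_2(8)$}
Let $z$ be an involution in $2A$ or $2B$, and write $C_G(z)=Q{:}S$, where $S$ is
$U_6(2)$ or $S_6(2)$. Let $L\cong L_2(8)$ be a subgroup of $S$. In both cases
$C_S(L)=1$. The normalizer of $QL$ in $C_\Gamma(z)$, taken modulo $QL$, is
$\langle\varphi\rangle\times S_3$. Here $\varphi\in G$ induces a field automorphism of
$L$, while the $S_3$ centralizes $L$ and maps onto $\Gamma/G$. The case $z\in2A$ was
considered in \cite[\S10.2]{W}, where the fusion is stated tentatively.

Let $2_1,2_2,2_3$ be the $2$-dimensional modules for $L$. Each has $1$-dimensional
$H^1$, and $2_1\otimes2_2\otimes2_3$ is projective \cite{Alperin}. The trivial module
has $H^1=H^2=0$.

Suppose that $z\in2B$. The two spin modules in $2^{16}$ are projective for $L$. The
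subgroup $2^8$ is uniserial with factors $1,6,1$, because $L$ preserves no quadratic
form on the $6$-space. Hence the classes of complements in $QL$ correspond to the
elements of $H^1(L,2^8)\cong\F_8/\F_2$. The $S_3$ acts trivially on this group, and
$\varphi$ permutes the three non-zero elements transitively.

Suppose that $z\in2A$. After extending scalars, $2^{20}$ becomes
$$\Lambda^3(2_1\oplus2_2\oplus2_3)=(2_1\otimes2_2\otimes2_3)\oplus
\bigoplus_{i\ne j}\Lambda^2(2_i)\otimes2_j.$$
So the classes of complements correspond to the $64$ elements of $H^1(L,2^{20})$. An
element $\zeta$ of order $3$ in the $S_3$ acts on the $2_i$ by three distinct scalars
$\zeta_i$. It acts on $\Lambda^2(2_i)\otimes2_j$ by $\zeta_i/\zeta_k\ne1$, where $k$ is
the third index, so it has no non-zero fixed point on $H^1$. Each involution in the
$S_3$ therefore fixes exactly $7$ non-zero elements. Each of $\varphi$, $\zeta\varphi$
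and $\zeta^2\varphi$ permutes the six summands freely, so fixes exactly $3$ non-zero
elements. It follows that the orbits on the non-zero elements have lengths
$3,6,9,9,18,18$. Their stabilizers are $\langle\varphi\rangle\times2$,
$\langle\zeta\varphi\rangle$, $2$, $2$, $1$ and $1$.

Now let $H$ be any of these complements, in either case. Its centralizer in $C_G(z)$
is $\langle z\rangle$. So $\langle z\rangle$ is a Sylow $2$-subgroup of $C_G(H)$. By
Sylow's theorem, different orbits give different $\Gamma$-classes, and
$N_\Gamma(H)=C_G(H)(N_\Gamma(H)\cap C_\Gamma(z))$.

Suppose that $C_G(H)\ne\langle z\rangle$. As $H$ centralizes no element of order $5$
or $7$, it centralizes an element of class $3A$ or $3B$, according as $z$ is in $2A$
or $2B$. In the first case $H\le U_6(2)$, so $H$ is conjugate to $L$. In the second
case $H\le O_8^+(2)$, so $H$ lies in $S_6(2)$ or $A_9$, and extends there to $H{:}3$.
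Its cohomology class is then fixed by $\varphi$, and again $H$ is conjugate to $L$.
Finally $C_G(L)=S_3$: it contains $C_G(S)=S_3$, and the centralizer
$3^2\times U_3(3){:}2$ of a Sylow $3$-subgroup of $L_3(4)$ contains no $L_2(8)$.

This gives the nine rows of Table~\ref{small}, of total weight
$\frac16+\frac32+\frac16+\frac{63}2=\frac{100}3$.

\subsection{The $3C$ cases}
The diagonal subgroups $H\cong L_2(7)$ of $L_3(2)\times L_3(4)$ include groups of both
the types $(3C,7A)$ and $(3C,7B)$ \cite[\S7]{W}. For either type $C_G(H)$ is a
$3$-group. If it were non-trivial, $H$ would lie in the $U_6(2)$ of $N(3A)$ or the
$O_8^+(2)$ of $N(3B)$. But every $7{:}3$ in these two groups centralizes an involution
of $G$. (In $O_8^+(2)$ there is one class of $7{:}3$, and it lies in an $A_8$.) Hence
$C_G(H)=1$, and $w(H)\ge1$.

The outer elements of order $3$ which centralize a $7B$-element are in $3E$ or $3G$,
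and their centralizers contain no $L_2(7)$ meeting $7B$ \cite[\S\S9.1, 9.2]{W}. So for
type $(3C,7B)$ we have $|C_\Gamma(H)|\le2$ and $w(H)\ge3$.

The subgroups $Fi_{22}$, ${}^3D_4(2)$ and $L_2(13)$ contribute $54$, $4$ and $18$ to
the two $3C$ structure constants \cite[\S\S14.3, 14.4]{W}. Every $L_2(8)$ also meets
$3C$, since the elements of $3A$ and $3B$ generate direct factors of their centralizers
and so are not cubes. Now
$$54+4+18+1+3+\tfrac{100}3=\tfrac{11}3+\tfrac{329}3.$$
So there are no further classes, and both inequalities above are equalities. This
forces $|O|=2$ for the two classes of $L_2(7)$, with $c=6$ and $c=2$ respectively.

\begin{theorem}\label{thmhur}
In $\Gamma$ there are eight classes of $L_2(7)$ and nine classes of $L_2(8)$, with
normalizers as in Table~\ref{small}.
\end{theorem}

\section{The last three groups}\label{last}

\subsection{The case $U_3(3)$}
Let $H_0$ be the $U_3(3)$ with normalizer $3^2{:}2S_4\times U_3(3){:}2$ in $\Gamma$.
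An $L_2(7)$ in $H_0$ centralizes $3^2{:}Q_8$, so by Theorem~\ref{thmhur} its
centralizer is $L_3(4)$. Hence $C=C_\M(H_0^*)$ lies in the group $Y$ of
Section~\ref{six}, and $C=V_0.(3^2{:}2S_4)$. The group $3^2{:}2S_4$ has one class of
$36$ outer involutions, with centralizer $2\times S_3$. So the pure four-groups $V_0$,
$\langle v,f\rangle$ and $\langle t,f\rangle$ form $N$-invariant $C$-orbits of lengths
$1$, $36$ and $108$. These give the three rows of Table~\ref{small}.

To see that there are no more, we first show that every $H\cong U_3(3)$ lies in a
parabolic subgroup. We use the fact that the only non-trivial irreducible
$\F_2H$-module of dimension less than $14$ has dimension $6$, and has $1$-dimensional
$H^1$ \cite{ABC,JP}. Suppose that $H$ normalizes no non-trivial $2$-subgroup. Then $H$
lies in no $U_6(2)$, and by Theorem~\ref{thmmore} in no $S_6(2)$. Nor does it lie in
$S_8(2)$, $O_8^+(2)$ or $O_{10}^-(2)$. For there it would fix a non-zero vector of the
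natural module, and the vector stabilizers are $2$-local, or $S_6(2)$, or $S_8(2)$.

In particular $H$ centralizes no element of order $3$ in $G$. So it does not lie in
$3^2{:}Q_8\times U_3(3){:}2$ or in ${}^3D_4(2){:}3$. The lists of maximal subgroups of
$G$, $F_4(2)$, $Fi_{22}$ and $O_7(3)$ \cite{Atlas,KW,NW,W} now leave only
$$H<G_2(3)<O_7(3)<Fi_{22}.$$
But the two classes of $U_3(3)$ in $G_2(3)$ are fused in $G_2(3){:}2\le\Gamma$, and one
of them lies in the subgroup $2\udot U_4(3)$ of $O_7(3)$. This is a contradiction. By
the Borel--Tits theorem, $H$ is conjugate into $P_1$ or $P_4$.

In $O_8^-(2)$ a subgroup $U_3(3)$ fixes a non-singular vector, so is unique up to
conjugacy. The natural and spin modules restrict to it as uniserial modules with
factors $1,6,1$, which have $H^1=0$. So $P_4$ contains only one class of $U_3(3)$.
This is the class of $H_0$, which meets $7A$.

The other two known classes therefore lie in $P_1$. There is one class of $U_3(3)$ in
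$U_6(2){:}S_3$, and its composition factors on $2^{20}$ are $6,6,6,1,1$. It has no
fixed points there, since the two known classes centralize no group of order $4$.
Hence $\dim H^1\le3-2=1$, and $P_1$ contributes at most two classes.

\subsection{The case $L_3(4)$}
Let $H\cong L_3(4)$. Its composition factors on $\g$ can be collected into self-dual
$\F_2$-modules of dimensions $1,16,18,64$, with Brauer character values $1,-2,0,1$ on
elements of order $3$ \cite{ABC}. If these elements were in $3A$ or $3C$, the value on
$\g$ would be odd. The factors would then be $64$ and fourteen trivial modules, giving
the value $13$ instead of $3$ on elements of order $5$. So a subgroup $F\cong7{:}3$ of
$H$ has type $(3B,7B)$. It lies in three subgroups $K_1,K_2,K_3$ of $H$ isomorphic to
$L_2(7)$, one from each class, and any two of them generate $H$.

\begin{lemma}\label{L34}
We have $C_G(K_i)=C_G(F)$ for some $i$.
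\end{lemma}
\begin{proof}
Suppose not. The involutions of $H$ are all conjugate. So by Section~\ref{3B7B}, either
they are in $2B$ and each $C_G(K_i)$ is $S_4$, or they are in $2C$ and each $C_G(K_i)$
is $D_8$.

In the first case each involution of $H$ has a unique Fischer lift, and each $K_i^*$ is
conjugate to $K_a$. Every four-group of $H$ other than a root subgroup lies in a
conjugate of some $K_i$, so its three Fischer lifts have product $1$. This applies to
six of the seven four-groups in a $2^3$. It then holds for the seventh as well, since
the preimage of the $2^3$ is elementary abelian and each line of the Fano plane is the
symmetric difference of three others. We obtain a pure $2^3$, which is impossible.

In the second case every $A_5$ in $H$ lifts to type $b$. In a parabolic subgroup
$2^4{:}A_5$ of $H$, a subgroup $D\cong D_{10}$ lies in four complements
$B_1,\dots,B_4$, any two of which generate $2^4{:}A_5$. Suppose that two of the $B_i^*$
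contain the same lift of $D$. Let $J$ be the group they generate, and let $z$ be as in
Lemma~\ref{HS}. Then $J\cap V\le Z(C_\M(J))=\langle z\rangle$. But $z\notin V$,
because a $2C$-involution has no Fischer lift. So the preimage of $2^4{:}A_5$ is
$J\times V$. Thus all four $B_i^*$ lie in $J$ and contain the same lift of $D$,
contrary to Lemma~\ref{HS}.

The $B_i^*$ therefore contain all four lifts of an involution of $D$, and so
$V\le H^*$. This gives $|C_\M(H^*)|=4|C_G(H)|\le32$. On the other hand $C_\M(H^*)$ is
the intersection of $C_\M(K_1^*)$ and $C_\M(K_2^*)$. These are subgroups of order
$|Y|=483840$ and index $8330$ in the same copy of $He$. Hence
$|C_\M(H^*)|\ge483840/8330>32$, a contradiction.
\end{proof}

It follows that $C_G(H)=C_G(K_j)$ for $j\ne i$, and this is $S_4$ or $L_3(2)$. So $H$
centralizes a $3A$-element, and lies in $U_6(2)$. Its composition factors on the
natural module have dimension $3$, so it is a complement to $X$ in the parabolic
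subgroup $XL$ of Section~\ref{3B7B}.

As $F$ has odd order and no fixed points on $X$, each class in $H^1(L,X)$ contains a
unique cocycle vanishing on $F$. This cocycle is determined by its restrictions to any
two of the three groups $L_2(7)$ containing $F$. So $|H^1(L,X)|\le4$, by \eqref{H1}.
The binary Golay code, modulo the all-one word, is a module for $L{:}S_3$ without
$L$-fixed points. It is an extension of $X$ or its dual by $2^2$, with $S_3$ acting
faithfully on the quotient. Hence $|H^1(L,X)|=4$, and $S_3$ is transitive on the
non-zero classes.

There are therefore two classes of $H$. One is that of $L$, with normalizer
$(L_3(2)\times L_3(4){:}S_3){:}2$. The other contains a non-standard complement in
$XK$, so has $C_G(H)=S_4$. It fixes a unique isotropic $3$-space, so its normalizer in
$U_6(2){:}S_3$ is $H.2$. By the Frattini argument $N_\Gamma(H)=(S_4\times H).2$, with
$c=1$ and $n=3$.

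\subsection{The case $U_4(3)$}
A subgroup $H\cong U_4(3)$ is generated by two subgroups $L_3(4)$ containing the same
$F\cong7{:}3$. So $C_G(H)$ is the intersection of two subgroups of index at most $7$ in
$C_G(F)\cong L_3(2)$. It has even order at least $4$, and so contains a
$2A$-involution $z$.

The image of $H$ in the quotient $U_6(2)$ of $C_G(z)$ has trivial centralizer there. It
is irreducible on $2^{20}$, as $20$ is the smallest degree of a non-trivial
$2$-modular representation of $H$ \cite{ABC}. So $z$ is self-centralizing in $C_G(H)$,
which forces $C_G(H)=S_3$. Hence $H$ lies in the $U_6(2)$ of $N(3A)$. There it belongs
to one of three classes, which are fused in $U_6(2){:}S_3$ with normalizer
$U_4(3).2^2$ \cite{Atlas}.

\subsection{Conclusion}
The results of this section are as follows.

\begin{theorem}\label{thmlast}
In $\Gamma$ there are three classes of $U_3(3)$, two classes of $L_3(4)$ and one class
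of $U_4(3)$, with normalizers as in Table~\ref{small}.
\end{theorem}

Theorems~\ref{thmalt}--\ref{thmlast}, with the $22$ types quoted in
Section~\ref{knownG}, establish both tables. The numbers of classes with $n=1,2,3,6$
are $42,2,47,3$. Such a class splits into $1,1,2,3$ classes under $G.2$, and into
$1,2,1,2$ classes under $G.3$. This gives the totals $205$, $147$, $99$ and $94$, and
proves Theorem~\ref{main}.

\section{Further remarks}\label{further}

The tables also determine the direct products of non-abelian simple groups in $G$.
Just eleven classes $H$ have insoluble centralizer. None of these centralizers contains
a product of two non-abelian simple groups, so a product has at most two factors. The
number of $N_\Gamma(H)$-classes of non-abelian simple subgroups of $C_G(H)$ is shown in
brackets below.
$$\begin{array}{l|l}
H&C_G(H)\\\hline
A_5&A_8\ (7),\quad S_6\ (3),\quad 2^3{:}L_3(2)\ (2)\\
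A_6&S_6\ (3),\quad L_3(2)\ (1)\\
A_7,\ A_8&A_5\ (1),\quad A_5\ (1)\\
L_2(7)&L_3(4)\ (5),\quad 2^4{:}A_5\ (2),\quad L_3(2)\ (1)\\
L_3(4)&L_3(2)\ (1)
\end{array}$$
These counts take place inside $S_8$ and $\Aut L_3(4)$, as in \cite[\S\S7, 8]{W}. They
give $27$ classes of ordered commuting pairs. In just three of them the two members are
conjugate: there is one such pair for each of $A_5$ with label I, $A_5$ with label II
and $A_6$ with label I. Reversing the order fixes these three classes and pairs off the
others, so there are $15$ classes of products.

\begin{theorem}
There are exactly $109$ conjugacy classes in $\Gamma$ of proper subgroups of $G$ which
are direct products of one or more non-abelian simple groups.
\end{theorem}

\end{document}
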